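\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\T}{\mathcal T}
\newcommand{\Op}{\mathcal O}
\newcommand{\Qp}{\mathcal Q}
\newcommand{\FF}{\mathfrak F}
\newcommand{\Set}{\mathcal{S}et}
\newcommand{\ops}{\text{-}\mathcal{O}ps}
\newcommand{\unit}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\forget}{\mathit{forget}}
\newcommand{\dec}[1]{_{\mathrm{dec}\,#1}}
\newcommand{\Comma}[2]{(#1\downarrow #2)}
\DeclareMathOperator{\Iso}{Iso}
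\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[The decoration theorem]{A short proof of the decoration theorem for Feynman categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaufmann and Lucas showed that decorating a Feynman category $\FF$ by a monoidal functor $\Op$ gives a Feynman category $\FF\dec{\Op}$. We derive all three axioms for $\FF\dec{\Op}$ from one elementary lemma on categories of elements. The point is that a decorated arrow is an arrow with a decoration of its source, so that the hereditary condition has the same proof as the isomorphism condition. We reduce decorations in a non--Cartesian category to decorations in sets, and we deduce the functoriality of the construction and the formula for the pushforward of the trivial functor.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{KL}, Kaufmann and Lucas associate to a Feynman category $\FF=(\V,\F,\imath)$ in the sense of \cite{KW} and a strong monoidal functor $\Op\colon\F\to\C$ a triple $\FF\dec{\Op}$ whose vertices carry elements of $\Op$. Their main theorem says that this triple is a Feynman category. It accounts for the planar and dihedral variants of cyclic and modular operads, among other structures. Their proof constructs a quasi--inverse for each of the three axioms in turn, and for non--Cartesian $\C$ the reader is asked to adapt these constructions.

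We give a proof in which none of these quasi--inverses appears. The first two axioms say that two monoidal groupoids are free: the groupoid of objects of $\F$ and the groupoid of its arrows. Freeness passes to the category of elements $\F_P$ of a strong monoidal set--valued functor $P$, because a list of decorated generators is a decorated list of generators. Moreover, the decoration of the source of an arrow determines that of its target, so that
\[
\Comma{\F_P}{\F_P}=\Comma{\F}{\F}_{P\circ\,\mathrm{source}}.
\]
The argument for objects therefore applies unchanged to arrows.

The results, in the order of \cite{KL}, are the following.
\begin{enumerate}
\item The main theorem: $\FF\dec{\Op}$ is a Feynman category. This is Theorem~\ref{mainthm} for Cartesian $\C$ and Theorem~\ref{noncartthm} for arbitrary $\C$. The second is deduced from the first, without checking the axioms again.
\item Theorem~\ref{functorthm}: a morphism $f\colon\FF\to\FF'$ lifts to a morphism $\FF\dec{\Op}\to\FF'\dec{f_*\Op}$, naturally in $\Op$.
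\item Theorem~\ref{terminalthm}: the pushforward of the trivial functor along $\FF\dec{\Op}\to\FF$ is $\Op$ when $\C=\Set$. For other $\C$ this needs a hypothesis, which we make explicit.
\end{enumerate}

Several ingredients are known. Berger and Kaufmann \cite[Proposition~2.3]{BK} identify set--valued decorations with categories of elements, following \cite{KL} for the Feynman structure. The monoidal structure on a category of elements is a case of the monoidal Grothendieck construction \cite{MV}. Freeness of the groupoid of arrows is the starting point of Kaufmann and Monaco \cite{KM}. Closest to our argument is the work of Barkan and Steinebrunner \cite{BS} on $\infty$--categories. They show that strong monoidal functors correspond to equifibered fibrations, and that an $E_\infty$--monoid equifibered over a free one is free. Lemma~\ref{keylem}(b) is the discrete case of these two facts combined, and we prove it directly. One can also reach the theorem through the biequivalence between Feynman categories and colored operads \cite{BKW}, together with the construction of elements for operads in \cite{BK}. That route rests on a strictification theorem and on a nontrivial reformulation of the hereditary condition. The displayed identity lets us use this condition exactly as it is defined, so that no comparison theorem is needed.

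Section~1 contains the definitions and Section~2 the proof of the main theorem. The Cartesian case is complete in \S\ref{cartsec} and uses only Definition~\ref{feyndef}. Sections~3 and~4 treat the second and third results, and Section~5 gives examples.

\section*{Convention}

Monoidal means symmetric monoidal, and $\Set$ carries the Cartesian product. We suppress associativity and unit constraints. For a lax monoidal functor $P\colon\M\to\Set$ we write the structure maps as
\[
P(X_1)\times\dots\times P(X_n)\to P(X_1\otimes\dots\otimes X_n),\qquad (a_i)\mapsto\textstyle\bigotimes_i a_i\qquad(n\geq0).
\]
The axioms for $P$ say that $P(\bigotimes_i\phi_i)(\bigotimes_i a_i)=\bigotimes_iP(\phi_i)a_i$, and that the constraints of $\M$ act on such products by regrouping and permuting the factors. The functor is \emph{strong} if the structure maps are bijective. A natural transformation $\alpha$ is \emph{monoidal} if $\alpha(\bigotimes_ia_i)=\bigotimes_i\alpha(a_i)$.

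Elements of objects of a monoidal category $\C$ are taken with respect to a fixed lax monoidal functor $U\colon\C\to\Set$. This may be $\Hom_\C(\unit,-)$, or the underlying set functor of a concrete category. In the Cartesian case $U$ preserves finite products and hence is strong.

Like the proof in \cite{KL}, ours concerns ordinary categories. We do not address the enriched variant which is outlined in \cite[\S2.2.2]{KL} and whose proof is postponed there. Statement numbers in \cite{KL} refer to the arXiv version.

\section{Feynman categories}

\subsection{The definition}
Let $\A$ be a groupoid. The objects of the free monoidal groupoid $\A^\otimes$ are the finite lists $(A_1,\dots,A_n)$, $n\geq0$. A morphism $(A_i)\to(B_i)$ consists of a permutation $\pi$ and morphisms $g_i\colon A_i\to B_{\pi(i)}$. A functor $j$ from $\A$ to a monoidal category $\M$ induces the strong monoidal functor $j^\otimes\colon\A^\otimes\to\M$, $(A_i)\mapsto\bigotimes_ijA_i$. We say that $j$ \emph{freely generates} $\M$ if $j^\otimes$ is an equivalence of categories. It is then automatically an equivalence of monoidal categories.

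Write $\Iso(\M)$ for the groupoid of all objects and all isomorphisms of $\M$. For a monoidal category $\F$, the arrow category $\Comma{\F}{\F}$ is monoidal under the tensor product of arrows, and the source and target functors $s,t\colon\Comma{\F}{\F}\to\F$ are strict monoidal. Given $\imath\colon\V\to\F$, the comma category $\Comma{\F}{\V}$ has as objects the pairs $(\ast,\phi\colon X\to\imath(\ast))$. Keeping only $\phi$ defines a functor $\kappa\colon\Comma{\F}{\V}\to\Comma{\F}{\F}$. We also write $s$ for the source functor on $\Comma{\F}{\V}$ and on the slice $\Comma{\F}{\ast}$ over $\imath(\ast)$.

\begin{df}[\cite{KW}]\label{feyndef}
A \emph{Feynman category} $\FF=(\V,\F,\imath)$ consists of a groupoid $\V$, a monoidal category $\F$ and a functor $\imath\colon\V\to\F$ such that:
\begin{enumerate}
\item[(i)] (Isomorphism condition) $\imath\colon\V\to\Iso(\F)$ freely generates $\Iso(\F)$.
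\item[(ii)] (Hereditary condition) $\kappa\colon\Iso\Comma{\F}{\V}\to\Iso\Comma{\F}{\F}$ freely generates $\Iso\Comma{\F}{\F}$.
\item[(iii)] (Size condition) Each slice $\Comma{\F}{\ast}$, $\ast\in\V$, is essentially small.
\end{enumerate}
\end{df}

We call the objects $\imath(\ast)$ \emph{vertices}. Strong monoidal functors $\F\to\C$ and monoidal transformations form the category $\F\ops_\C$.

\subsection{Consequences of conditions (i) and (ii)}
The following two standard facts are needed only for non--Cartesian $\C$.

\begin{lem}\label{extlem}
Let $j\colon\A\to\M$ freely generate $\M$, and let $P,Q\colon\M\to\Set$ be lax monoidal with $P$ strong. Every natural transformation $\alpha\colon Pj\to Qj$ extends uniquely to a monoidal transformation $P\to Q$.
\end{lem}

\begin{proof}
Restricting along the monoidal equivalence $j^\otimes$, we may assume $\M=\A^\otimes$. Each element of $P(A_1,\dots,A_n)$ is uniquely of the form $\bigotimes_ia_i$, and it has to be sent to $\bigotimes_i\alpha(a_i)$. This rule commutes with morphisms of $\A$, with permutations and with concatenation.
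\end{proof}

\begin{lem}\label{splitlem}
Let $\FF$ be a Feynman category.
\begin{enumerate}
\item[(a)] Every $\phi\colon X\to\bigotimes_v\imath(\ast_v)$ equals $(\bigotimes_v\phi_v)\circ h$ with $\phi_v\colon X_v\to\imath(\ast_v)$ and $h$ invertible. If $X$ is a product of vertices, $h$ can be taken to be a permutation of its factors.
\item[(b)] Every composable pair $X\xrightarrow{\phi}Y\xrightarrow{\psi}Z$ is isomorphic to a tensor product of composable pairs, each ending in a vertex.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By (ii), $\phi=g\circ(\bigotimes_u\phi'_u)\circ h'$, where $g,h'$ are invertible and each $\phi'_u$ ends in a vertex. By (i), $g$ is the composite of a permutation and a tensor product of isomorphisms of vertices. Absorb the latter into the $\phi'_u$, and move the permutation to the right by naturality of the symmetry. For the second assertion, use (i) to replace each $X_v$ by a product of vertices, factor $h$ in the same way as $g$, and absorb the isomorphisms of vertices into the $\phi_v$.

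(b) By (ii) and (i) we may assume that $\psi=\bigotimes_v\psi_v$, where each $\psi_v$ maps a product of vertices to a vertex. Apply (a) to $\phi$ and group its factors according to $v$.
\end{proof}

\section{Decorated Feynman categories}

\subsection{The triple $\FF\dec{\Op}$}\label{cartsec}

For a functor $P\colon\M\to\Set$, let $\M_P$ be its category of elements. The objects are the pairs $(X,a)$ with $a\in P(X)$, and a morphism $(X,a)\to(Y,b)$ is a morphism $\phi\colon X\to Y$ with $P(\phi)a=b$. Note that $\Iso(\M_P)=\Iso(\M)_P$. A functor $G\colon\N\to\M$ lifts to
\[
G_P\colon\N_{PG}\to\M_P,\qquad(Y,a)\mapsto(GY,a).
\]
If $P$ is lax monoidal, put $(X,a)\otimes(Y,b)=(X\otimes Y,a\otimes b)$, and decorate the unit by the empty product. By the axioms for $P$, tensor products of morphisms of $\M_P$ and the constraints of $\M$ preserve decorations. The coherence diagrams commute because $\M_P\to\M$ is faithful. Thus $\M_P$ is monoidal.

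For a Feynman category $\FF$ and a strong monoidal $P\colon\F\to\Set$ we set
\[
\FF_P=(\V_{P\imath},\F_P,\imath_P).
\]
If $\C$ is Cartesian and $\Op\in\F\ops_\C$, then $U\Op$ is strong, and $\FF_{U\Op}$ is by definition the triple $\FF\dec{\Op}$ of \cite[\S2.1]{KL}.

\begin{lem}\label{keylem}
Let $P\colon\M\to\Set$ be a functor.
\begin{enumerate}
\item[(a)] If $G\colon\N\to\M$ is an equivalence, then so is $G_P$.
\item[(b)] If $P$ is strong monoidal and $j\colon\A\to\M$ freely generates $\M$, then $j_P$ freely generates $\M_P$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By definition, a morphism $g$ of $\N$ preserves decorations if and only if $Gg$ does, so $G_P$ is fully faithful. An isomorphism $h\colon X\to GY$ gives an isomorphism $(X,a)\to G_P(Y,P(h)a)$, so $G_P$ is essentially surjective.

(b) The functor $(j_P)^\otimes$ is the composite
\[
(\A_{Pj})^\otimes\longrightarrow(\A^\otimes)_{Pj^\otimes}\xrightarrow{\ (j^\otimes)_P\ }\M_P,
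\]
where the first functor sends the list of the $(A_i,a_i)$ to $((A_i),\bigotimes_ia_i)$. Since $P$ is strong, it is bijective on objects. For the same reason, a morphism $(\pi,(g_i))$ of $\A^\otimes$ carries $\bigotimes_ia_i$ to $\bigotimes_ib_i$ if and only if $P(jg_i)a_i=b_{\pi(i)}$ for all $i$. So the first functor is an isomorphism, and the second is an equivalence by (a).
\end{proof}

\begin{thm}[{\cite[Theorem~2.4]{KL}}]\label{mainthm}
If $\FF$ is a Feynman category and $P\colon\F\to\Set$ is strong monoidal, then $\FF_P$ is a Feynman category. In particular, $\FF\dec{\Op}$ is a Feynman category when $\C$ is Cartesian.
\end{thm}

\begin{proof}
\textbf{Isomorphism condition.} The category $\V_{P\imath}$ is a groupoid since $\V$ is. Apply Lemma~\ref{keylem}(b) to $\imath\colon\V\to\Iso(\F)$ and $P$.

\textbf{Hereditary condition.} An arrow of $\F_P$ is an arrow $\phi$ of $\F$ together with an element $a\in P(s\phi)$, the target being decorated by $P(\phi)a$. If $h\phi=\phi'g$ and $P(g)a=a'$, then $P(h)P(\phi)a=P(\phi')a'$. So a commutative square which preserves the decorations of the sources also preserves those of the targets. Hence
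\begin{equation}\label{arroweq}
\Comma{\F_P}{\F_P}=\Comma{\F}{\F}_{Ps},\qquad
\Comma{\F_P}{\V_{P\imath}}=\Comma{\F}{\V}_{Ps}.
\end{equation}
The first identification preserves tensor products, and the functor $\kappa$ of $\FF_P$ becomes $\kappa_{Ps}$. Apply Lemma~\ref{keylem}(b) to $\kappa\colon\Iso\Comma{\F}{\V}\to\Iso\Comma{\F}{\F}$ and the strong monoidal functor $Ps$.

\textbf{Size condition.} The slice $\Comma{\F_P}{(\ast,b)}$ is the full subcategory of $\Comma{\F}{\ast}_{Ps}$ on the pairs $(\phi,a)$ with $P(\phi)a=b$. By Lemma~\ref{keylem}(a), $\Comma{\F}{\ast}_{Ps}$ is equivalent to a category of elements over a small category, which is small.
\end{proof}

\subsection{Non--Cartesian case}\label{noncartsec}

Now let $\C$ be any monoidal category, let $\Op\in\F\ops_\C$, and put $E=U\Op$. This functor is in general only lax monoidal, and Kaufmann and Lucas decorate each vertex separately.

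Choose a quasi--inverse $\jmath\colon\Iso(\F)\to\V^\otimes$ of $\imath^\otimes$ and an isomorphism $\xi\colon\imath^\otimes\jmath\to\id$. Give $\jmath$ the strong monoidal structure for which $\xi$ is monoidal. Let $\phi\colon X\to Y$ be a morphism, with $\jmath X=(\ast_w)$ and $\jmath Y=(\ast_v)$. By Lemma~\ref{splitlem}(a) there are a partition $(I_v)$ of the indices $w$ and a permutation $\pi$ such that
\begin{equation}\label{decompeq}
\phi\circ\xi_X=\xi_Y\circ\Big(\bigotimes_v\phi_v\Big)\circ\pi,\qquad
\phi_v\colon\bigotimes_{w\in I_v}\imath(\ast_w)\to\imath(\ast_v).
\end{equation}

\begin{df}[{\cite[\S2.2.1]{KL}}]\label{tupledef}
An object of $\F\dec{\Op}$ is an object $X$ of $\F$ with a tuple $(a_w)$, $a_w\in E\imath(\ast_w)$. A morphism $(X,(a_w))\to(Y,(b_v))$ is a morphism $\phi\colon X\to Y$ such that
\begin{equation}\label{tupleeq}
E(\phi_v)\Big(\bigotimes_{w\in I_v}a_w\Big)=b_v\quad\text{for all }v.
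\end{equation}
The tensor product concatenates tuples, by means of $\jmath X\otimes\jmath Y\cong\jmath(X\otimes Y)$. Together with $\V_{E\imath}$, mapped to the tuples of length one, this gives the triple $\FF\dec{\Op}$.
\end{df}

We show that the tuples are the elements of a strong monoidal functor. In the language of \cite{BKW}, this is the familiar fact that lax monoidal functors transport algebras over an operad. The proof below does not use that language. For decorated cospans, a passage to $\Set$ through $\Hom_\C(\unit,-)$ appears in \cite[Appendix~A]{Fo}, where it is credited to Staton.

\begin{prop}\label{strongprop}
For every lax monoidal $E\colon\F\to\Set$ there are a strong monoidal functor $D\colon\F\to\Set$ and a monoidal transformation $\epsilon\colon D\to E$ which is bijective on vertices.
\end{prop}

\begin{proof}
On $\Iso(\F)$ put $D=(E\imath)^\otimes\circ\jmath$, so that $D(X)=\prod_wE\imath(\ast_w)$, and put $\epsilon_X((a_w))=E(\xi_X)(\bigotimes_wa_w)$. On this groupoid $D$ is strong, and $\epsilon$ is monoidal and bijective on vertices. It remains to define $D$ on arbitrary arrows.

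For $\phi\colon X\to\imath(\ast)$ put $\delta_\phi=\epsilon_{\imath(\ast)}^{-1}E(\phi)\epsilon_X$. This is natural on $\Iso\Comma{\F}{\V}$. By (ii) and Lemma~\ref{extlem} it extends to a monoidal transformation $\delta\colon Ds\to Dt$ on $\Iso\Comma{\F}{\F}$. Thus every $\phi\colon X\to Y$ gives a map $\delta_\phi\colon D(X)\to D(Y)$, and these maps are compatible with isomorphisms and tensor products of arrows. We have
\begin{equation}\label{deltaeq}
\epsilon_Y\delta_\phi=E(\phi)\epsilon_X,\qquad\delta_{\id_X}=\id_{D(X)}.
\end{equation}
Indeed, these equations compare monoidal transformations $Ds\to Et$ and $D\to D$, respectively. They hold on generators, so they hold everywhere by Lemma~\ref{extlem}. The second equation and the naturality of $\delta$ give $\delta_h=D(h)$ for invertible $h$.

By \eqref{deltaeq}, the maps $\delta_{\psi\phi}$ and $\delta_\psi\delta_\phi$ agree after composition with $\epsilon$. So they are equal when $\psi$ ends in a vertex. The equality is preserved by isomorphisms and tensor products of composable pairs, so it holds for all pairs by Lemma~\ref{splitlem}(b). Hence $D(\phi)=\delta_\phi$ extends $D$ to a strong monoidal functor on $\F$, and $\epsilon$ is natural on $\F$ by \eqref{deltaeq}.
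\end{proof}

\begin{thm}[{\cite[Theorem~2.7]{KL}}]\label{noncartthm}
For every monoidal $\C$ and $\Op\in\F\ops_\C$, the triple $\FF\dec{\Op}$ of Definition~\ref{tupledef} is isomorphic to $\FF_D$, where $(D,\epsilon)$ is any pair as in Proposition~\ref{strongprop}. Consequently it is a Feynman category. Up to isomorphism it does not depend on $\jmath$, and it agrees with the triple of \S\ref{cartsec} when $\C$ is Cartesian.
\end{thm}

\begin{proof}
Identify $D$ and $E$ on vertices by $\epsilon$. Since $D$ is strong, the rule $(a_w)\mapsto D(\xi_X)(\bigotimes_wa_w)$ is a bijection from the tuples on $X$ to $D(X)$. It takes concatenation to the tensor product because $\xi$ is monoidal. By \eqref{decompeq}, $D(\phi)$ corresponds to the map
\[
(a_w)\longmapsto\Big(D(\phi_v)\Big(\bigotimes_{w\in I_v}a_w\Big)\Big)_v.
\]
Since $\epsilon$ is natural and monoidal, the $v$-th entry is the left side of \eqref{tupleeq}. So \eqref{tupleeq} says exactly that $\phi$ is a morphism of $\F_D$. In particular, this condition is independent of the decomposition \eqref{decompeq} and stable under composition. Thus $\FF\dec{\Op}\cong\FF_D$, and Theorem~\ref{mainthm} applies. The same pair $(D,\epsilon)$ can be used for every $\jmath$, and in the Cartesian case one can use $(E,\id)$.
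\end{proof}

\begin{rmk}
For non--symmetric Feynman categories, the proofs of Theorems~\ref{mainthm} and~\ref{noncartthm} apply with all permutations omitted.
\end{rmk}

From now on we identify $\FF\dec{\Op}$ with $\FF_D$, taking $D=U\Op$ and $\epsilon=\id$ in the Cartesian case.

\section{Functoriality Theorem}

A morphism of Feynman categories $f\colon\FF\to\FF'$ consists of a strong monoidal functor $f\colon\F\to\F'$ and a functor $v\colon\V\to\V'$ with $f\imath=\imath'v$. An example is the projection $\forget\colon\FF\dec{\Op}\to\FF$.

In this section and the next, $\C$ is cocomplete and its tensor product preserves colimits in each variable. The statements involve the pushforward, for which we quote the following theorem of \cite[\S1]{KW}. The restriction functor $f^*\colon\F'\ops_\C\to\F\ops_\C$ has a left adjoint $f_*$. On underlying functors it is the pointwise left Kan extension
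\begin{equation}\label{kaneq}
f_*\Op(X')=\colim_{(X,\,fX\to X')}\Op(X),
\end{equation}
and the unit $\eta_\Op\colon\Op\to f^*f_*\Op$ is the canonical map to the colimit.

\begin{lem}\label{liftlem}
Let $\epsilon\colon D\to E$ on $\F$ and $\epsilon'\colon D'\to E'$ on $\F'$ be as in Proposition~\ref{strongprop}. For every monoidal transformation $\alpha\colon E\to E'f$ there is a unique monoidal transformation $\tilde\alpha\colon D\to D'f$ with $\epsilon'\tilde\alpha=\alpha\epsilon$.
\end{lem}

\begin{proof}
Since $f$ sends vertices to vertices, the equation determines $\tilde\alpha$ on vertices. By (i) and Lemma~\ref{extlem}, it extends uniquely to $\Iso(\F)$ and still satisfies the equation there. For $\phi\colon X\to Y$, both $\tilde\alpha_YD(\phi)$ and $D'(f\phi)\tilde\alpha_X$ become $\alpha_YE(\phi)\epsilon_X$ after composition with $\epsilon'$. So they are equal when $Y$ is a vertex, and then for all $\phi$ by (ii).
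\end{proof}

\begin{thm}[{\cite[Theorem~3.1]{KL}}]\label{functorthm}
Let $f\colon\FF\to\FF'$ be a morphism of Feynman categories and $\sigma\colon\Op\to\Qp$ a morphism in $\F\ops_\C$. There are commutative squares of Feynman categories
\[
\xymatrix{\FF\dec{\Op}\ar[r]^-{f^{\Op}}\ar[d]_{\forget}&\FF'\dec{f_*\Op}\ar[d]^{\forget'}\\
\FF\ar[r]^-{f}&\FF'}
\qquad\qquad
\xymatrix{\FF\dec{\Op}\ar[r]^-{\sigma_{\mathrm{dec}}}\ar[d]_{f^{\Op}}&\FF\dec{\Qp}\ar[d]^{f^{\Qp}}\\
\FF'\dec{f_*\Op}\ar[r]^-{\sigma'_{\mathrm{dec}}}&\FF'\dec{f_*\Qp}}
\]
\end{thm}

\begin{proof}
Let $\Op'\in\F'\ops_\C$, let $\beta\colon\Op\to f^*\Op'$ be monoidal, and put $\alpha=U\beta$. Define $f_\beta\colon\FF\dec{\Op}\to\FF'\dec{\Op'}$ by $(X,a)\mapsto(fX,\tilde\alpha a)$ and $(\ast,a)\mapsto(v(\ast),\tilde\alpha a)$, and by $f$ and $v$ on morphisms. These are functors because $\tilde\alpha$ is natural. The monoidal constraints of $f$ preserve decorations because $\tilde\alpha$ is monoidal. So $f_\beta$ is a morphism of Feynman categories over $f$. By the uniqueness in Lemma~\ref{liftlem}, the assignment $(f,\beta)\mapsto f_\beta$ respects composition.

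Put $f^{\Op}=f_{\eta_\Op}$, $\sigma_{\mathrm{dec}}=(\id_\FF)_\sigma$ and $\sigma'_{\mathrm{dec}}=(\id_{\FF'})_{f_*\sigma}$. The first square commutes by construction. The second commutes because $\eta_\Qp\circ\sigma=f^*f_*\sigma\circ\eta_\Op$.
\end{proof}

\begin{cor}
The adjunctions induced by the first square satisfy
\[
(f^{\Op})^*(\forget')^*=\forget^*f^*,\qquad\forget'_*f^{\Op}_*\cong f_*\forget_*.
\]
\end{cor}

\begin{proof}
Restrict along the square, and then pass to left adjoints.
\end{proof}

\section{Decorations and Terminal objects}

Take $U=\Hom_\C(\unit,-)$, and let $\T$ denote the trivial monoidal functor, constant at $\unit$, on any Feynman category. Clearly $\forget^*\T=\T$. Being a right adjoint, $\forget^*$ also preserves terminal objects. If $\C$ is Cartesian, $\T$ is terminal.

On $\F\dec{\Op}$ there is a monoidal transformation $\T\to\forget^*\Op$ whose component at $(X,a)$ is $\epsilon(a)\colon\unit\to\Op(X)$. Let $c\colon\forget_*\T\to\Op$ be its adjoint.

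\begin{thm}[{cf.\ \cite[Theorem~4.1]{KL}}]\label{terminalthm}
For every strong monoidal $\Qp\colon\F\dec{\Op}\to\C$,
\begin{equation}\label{sumeq}
\forget_*\Qp(X)\cong\coprod_{a\in D(X)}\Qp(X,a).
\end{equation}
The map $c$ is invertible if and only if the canonical map $\coprod_{a\colon\unit\to\Op\imath(\ast)}\unit\to\Op\imath(\ast)$ is invertible for every $\ast\in\V$. In particular, $\forget_*\forget^*\T\cong\Op$ when $\C=\Set$.
\end{thm}

\begin{proof}
Sort the objects $((Y,b),\phi\colon Y\to X)$ of $\Comma{\forget}{X}$ by the value $a=D(\phi)b$. This exhibits the comma category as the disjoint union of the slices $\Comma{\F_D}{(X,a)}$. Each slice has a terminal object, so \eqref{kaneq} gives \eqref{sumeq}. For $\Qp=\T$, the map $c$ is $\epsilon(a)$ on the summand $a$. By (i), a monoidal transformation between strong monoidal functors on $\F$ is invertible if and only if it is invertible on vertices.
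\end{proof}

\begin{rmk}
In \cite{KL} the identity $\forget_*\forget^*\T=\Op$ is stated without a restriction on $\C$, but some hypothesis is necessary. Let $\C$ be the category of vector spaces over a field $k$, let $\V$ be nonempty, and let $\Op$ be trivial. At a vertex, $\Op$ has dimension one, whereas $\forget_*\T$ has a basis indexed by $k$. Using the terminal functor instead of $\T$ does not help. It vanishes on vertices, and by \eqref{sumeq} so does its pushforward.
\end{rmk}

\section{Examples}

\subsection{Commutative algebras}
Let $\F$ be the category of finite sets under disjoint union, with a one--point set as its only vertex. A nonzero unital commutative $k$--algebra $A$ defines $\Op(S)=A^{\otimes S}$. The category of elements of $E=U\Op$ violates condition (i), since $(\ast,0)\otimes(\ast,0)=(\ast,0)\otimes(\ast,1)$. Proposition~\ref{strongprop} replaces $E$ by
\[
D(S)=A^S,\qquad(D(\phi)a)_y=\prod_{\phi(x)=y}a_x,\qquad\epsilon(a)=\bigotimes_xa_x.
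\]
Decorating by the algebra $A$ is thus the same as decorating by its multiplicative monoid.

\subsection{Associative and Lie decorations}
Let $\FF$ be the Feynman category for cyclic operads. The cyclic associative operad is set--valued, and Theorem~\ref{mainthm} gives the Feynman category for non--Sigma cyclic operads of \cite[\S5]{KL}. The cyclic Lie operad is linear. By Theorem~\ref{noncartthm}, the Lie--decorated Feynman category of \cite{KL} is the category of elements of the cyclic operad in sets obtained by forgetting the linear structure.

\end{document}
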